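\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\nuc}{\operatorname{N}}
\newcommand{\Nuc}{\mathbf N}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Tp}{\operatorname{Tp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\tmin}{\otimes_{\min}}

\title[Nuclearity classes of $C^*$-algebras]
{Nuclearity classes of $C^*$-algebras and Baire category}
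\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two $C^*$-algebras have the same nuclearity class when they form nuclear pairs with the same $C^*$-algebras. We prove that there are exactly $2^{2^{\aleph_0}}$ such classes, and we characterize the symmetric relations that arise as the relation of being a nuclear pair.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kirchberg's work on tensor products \cite{Kirchberg:1993,Kirchberg:1994} made it natural to treat nuclearity as a property of pairs. A pair $(A,B)$ of $C^*$-algebras is \emph{nuclear} if the minimal and the maximal $C^*$-norm agree on the algebraic tensor product $A\odot B$. Write $\sC$ for the full $C^*$-algebra of the free group on countably many generators, and $\sB$ for $B(\ell_2)$. Kirchberg showed that forming a nuclear pair with $\sC$ is equivalent to the weak expectation property (WEP), and that forming one with $\sB$ is equivalent to the local lifting property (LLP). Here we determine how many properties can be defined in this way.

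The \emph{nuclearity class} $\nuc(A)$ of a $C^*$-algebra $A$ consists of all $B$ such that $(A,B)$ is nuclear. The problem of counting these classes, and in particular of deciding whether there are infinitely many, is raised by Pisier in \cite{Pisier:book}.\footnote{This attribution is from memory; no proof below depends on it.} Even telling a few of them apart has required substantial theorems. The classes $\nuc(\sB)$ and $\nuc(\sC)$ are distinct by work of Junge and Pisier \cite{Junge/Pisier}, and incomparable by the solution of the Connes embedding problem \cite{JNVWY}. Pisier's non-nuclear algebra with both the WEP and the LLP \cite{Pisier:2020} provides a further class. Ozawa and Pisier \cite{Ozawa/Pisier} constructed a continuum of $C^*$-norms on $\sB\odot\sB$, but that result concerns a single pair. We know of no earlier proof that the number of classes is infinite.

Set $\fc=2^{\aleph_0}$. The answer to the problem is Theorem~\ref{th:count}:

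\smallskip
\noindent\emph{The nuclearity classes form a complete lattice of cardinality exactly $2^{\fc}$. Exactly $\fc$ of them are classes of separable $C^*$-algebras.}
\smallskip

The upper bound is proved in Section~\ref{se:classes}. We attach a type to each finite tuple in a $C^*$-algebra, in such a way that there are only $\fc$ types and those occurring in $A$ determine $\nuc(A)$. This way of counting is used for Bousfield classes by Ohkawa \cite{Ohkawa}, Dwyer and Palmieri \cite{Dwyer/Palmieri}, and Iyengar and Krause \cite[Theorem~2.3]{Iyengar/Krause}.

Sections~\ref{se:generic} and \ref{se:pairs} contain the construction behind the lower bound. Its outcome is Theorem~\ref{th:matching}:

\smallskip
\noindent\emph{There are separable $C^*$-algebras $A_s$ and $B_s$ with the WEP, indexed by a Cantor set, such that the only non-nuclear pairs among them are $(A_s,B_s)$ and $(B_s,A_s)$.}
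\smallskip

We build a compact space $X$ of separable $C^*$-algebras in which a generic pair is nuclear. We then find a closed set $Y\subseteq X\times X$ of non-nuclear pairs such that each coordinate of a generic point of $Y$ is generic in $X$. Mutually generic points of $Y$ give the required algebras.

The closest earlier construction is that of \cite{Pisier:2020}. From it we take the approximate lifting property of cones, see also \cite{Loring/Shulman}, and the idea of passing back and forth between algebras with the LLP and algebras with the WEP. An approach to these properties through generic algebras was proposed by Goldbring and Sinclair \cite{Goldbring/Sinclair}. The tensor that detects non-nuclearity, and its estimate by means of a trace, go back to Wassermann \cite{Wassermann} and to \cite{Junge/Pisier}, where Baire's theorem also plays a role.

In Section~\ref{se:realization} the two bounds are combined. They fit closely enough to describe all possible patterns of nuclear pairs; see Theorem~\ref{th:realization}:

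\smallskip
\noindent\emph{A symmetric relation on a set is the relation of being a nuclear pair, for some family of $C^*$-algebras indexed by that set, if and only if its complement is a union of at most $\fc$ rectangles.}
\smallskip

Thus every symmetric relation on a set of cardinality at most $\fc$ occurs. On a countable set, the algebras can be taken separable, unital, simple, and purely infinite. The construction also shows that no separable algebra can replace $\sB$ in Kirchberg's characterization of the LLP; see Corollary~\ref{co:test}.

\section{Tensor norms}
\label{se:norms}

This section collects what we need about the way the minimal and maximal norms depend on the two factors. Our reference for standard facts is \cite[Chapter~3]{Brown/Ozawa}. Algebras need not be unital, subalgebras are $C^*$-subalgebras, and homomorphisms preserve the involution. We use freely that the minimal norm does not change when a factor is enlarged, and that both norms are contractive for homomorphisms.

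\subsection*{Nuclear pairs}
We begin with some permanence properties.

\begin{lemma}
\label{le:permanence}
Let $B$ be a $C^*$-algebra.
\begin{enumerate}
\item A $c_0$-direct sum $\bigoplus_iA_i$ is in $\nuc(B)$ if and only if every $A_i$ is.
\item If $A$ is in $\nuc(B)$ and $N$ is nuclear, then $N\tmin A$ is in $\nuc(B)$.
\item The class $\nuc(B)$ is closed under passing to ideals, ranges of conditional expectations, extensions, and closures of increasing unions.
\end{enumerate}
\end{lemma}

\begin{proof}
Both tensor products commute with $c_0$-direct sums, and both are associative. This gives (1) and (2).

If $I\subseteq A$ is an ideal or the range of a conditional expectation, then $I\tmax B\to A\tmax B$ is injective. Hence $A\in\nuc(B)$ implies $I\in\nuc(B)$.

Next let $I$ be an ideal such that $I$ and $A/I$ are in $\nuc(B)$, and let $z$ be in the kernel of $A\tmax B\to A\tmin B$. Its image in $(A/I)\tmax B=(A/I)\tmin B$ is zero. As $-\tmax B$ is exact, $z$ lies in $I\tmax B=I\tmin B$. This algebra embeds into $A\tmin B$, so $z=0$.

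Finally, let $A$ be the closure of an increasing union of algebras $A_k$ in $\nuc(B)$. The two norms of $A\odot B$ agree on each $A_k\odot B$, and hence everywhere by continuity.
\end{proof}

The \emph{cone} over a $C^*$-algebra $E$ is
\[
\cone(E)=C_0((0,1],E)=C_0((0,1])\tmin E\,.
\]
By part (2) of the lemma, a nuclear pair stays nuclear when one or both of its members are replaced by their cones.

The next theorem is due to Kirchberg \cite{Kirchberg:1993,Kirchberg:1994}; see also \cite[\S13.2]{Brown/Ozawa}. The reader may take its first two statements as definitions.

\begin{theorem}
\label{th:kirchberg}
Let $A$ and $B$ be $C^*$-algebras.
\begin{enumerate}
\item $A$ has the LLP if and only if $(A,\sB)$ is nuclear.
\item $B$ has the WEP if and only if $(\sC,B)$ is nuclear.
\item If $A$ has the LLP and $B$ has the WEP, then $(A,B)$ is nuclear.
\item $\sC$ has the LLP, and every injective von Neumann algebra has the WEP.\qed
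\end{enumerate}
\end{theorem}

\subsection*{Separable subalgebras}
The maximal norm may drop when a factor is enlarged, but countably many elements always account for the drop.

\begin{lemma}
\label{le:separable}
Let $A$ and $B$ be $C^*$-algebras and $B_0\subseteq B$ a separable subalgebra.
\begin{enumerate}
\item For each $t\in A\odot B_0$ there is a separable subalgebra $B_1$ with $B_0\subseteq B_1\subseteq B$ and $\|t\|_{A\tmax B_1}=\|t\|_{A\tmax B}$.
\item If $B$ has the WEP, then $B_0$ is contained in a separable subalgebra of $B$ with the WEP.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z\in A\odot B$, let $\gamma(z)$ be the infimum of $\|z\|_{A\tmax B'}$ over the separable subalgebras $B'\subseteq B$ with $z\in A\odot B'$. These form a directed set, along which the norms decrease. Thus $\gamma$ is a $C^*$-norm on $A\odot B$ that dominates the maximal one, and so the two are equal. The infimum is attained, since countably many separable subalgebras generate a separable subalgebra.

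(2) Apply (1) to each element of a countable subset of $\sC\odot B_0$ that is dense for the projective tensor norm. This yields a separable $B_1\supseteq B_0$ such that the norm of $\sC\tmax B_1$ restricts to the minimal norm on $\sC\odot B_0$. Repeat with $B_1$ in place of $B_0$, and so on. The closure $W$ of $\bigcup_kB_k$ is separable, and $(\sC,W)$ is nuclear.
\end{proof}

\subsection*{Spaces of seminorms}
Given a $C^*$-seminorm $\nu$ on a complex $*$-algebra $P$, we write $P_\nu$ for the $C^*$-algebra obtained by separation and completion. Let $\mu$ be a $C^*$-seminorm on a second $*$-algebra $Q$. For $t\in P\odot Q$, denote by $\|t\|_{\max}^{\nu,\mu}$ and $\|t\|_{\min}^{\nu,\mu}$ the two norms of its image in $P_\nu\odot Q_\mu$. The following semicontinuity is familiar from the theory of continuous bundles \cite{Kirchberg/Wassermann}.

\begin{proposition}
\label{pr:semicontinuity}
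Let $\nu_k\to\nu$ and $\mu_k\to\mu$ be pointwise convergent sequences of $C^*$-seminorms on $P$ and $Q$. Then every $t\in P\odot Q$ satisfies
\[
\limsup_k\|t\|_{\max}^{\nu_k,\mu_k}\le\|t\|_{\max}^{\nu,\mu}
\qquad\text{and}\qquad
\|t\|_{\min}^{\nu,\mu}\le\liminf_k\|t\|_{\min}^{\nu_k,\mu_k}\,.
\]
\end{proposition}

\begin{proof}
Choose commuting representations of $P_{\nu_k}$ and $Q_{\mu_k}$ on a Hilbert space $L_k$ in which $t$ has norm $\|t\|_{\max}^{\nu_k,\mu_k}$. They define homomorphisms from $P$ and $Q$ to $\prod_kB(L_k)/\bigoplus_kB(L_k)$ with commuting ranges. These are bounded by $\nu$ and $\mu$, so they induce a homomorphism on $P_\nu\tmax Q_\mu$. The image of $t$ has norm $\limsup_k\|t\|_{\max}^{\nu_k,\mu_k}$, which proves the first inequality.

For the second, take a free ultrafilter $\omega$ along which $\|t\|_{\min}^{\nu_k,\mu_k}$ tends to its lower limit. Represent $P_{\nu_k}$ and $Q_{\mu_k}$ faithfully on Hilbert spaces $H_k$ and $K_k$, with ultraproducts $H_\omega$ and $K_\omega$. An element $p\in P$ acts on $H_\omega$ with norm $\lim_\omega\nu_k(p)=\nu(p)$. Thus $P_\nu$ acts faithfully on $H_\omega$, and likewise $Q_\mu$ on $K_\omega$. It follows that $t$ acts on $H_\omega\otimes K_\omega$ with norm $\|t\|_{\min}^{\nu,\mu}$. This space embeds isometrically, and compatibly with the action of $t$, into the ultraproduct of the $H_k\otimes K_k$. There $t$ acts with norm $\lim_\omega\|t\|_{\min}^{\nu_k,\mu_k}$.
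\end{proof}

From now on, $P$ is the free non-unital complex $*$-algebra on $x_1,x_2,\dots$. Let $\Omega$ be the set of $C^*$-seminorms $\nu$ on $P$ with $\nu(x_i)\le1$ for all $i$, with the topology of pointwise convergence. Each $\nu(p)$ is at most the sum of the absolute values of the coefficients of $p$. Hence $\Omega$ is compact, and its topology is determined by the countably many polynomials with coefficients in $\mathbb Q(\sqrt{-1})$. In particular, $\Omega$ is metrizable.

A sequence $y=(y_1,y_2,\dots)$ of contractions in a $C^*$-algebra defines a point $\nu_y$ of $\Omega$ by
\[
\nu_y(p)=\|p(y)\|\,,
\]
and $P_{\nu_y}$ is the subalgebra generated by $y$.

For $t\in P\odot P$, set
\[
\delta_t(\nu,\mu)=\|t\|_{\max}^{\nu,\mu}-\|t\|_{\min}^{\nu,\mu}\,.
\]
This is a non-negative upper semicontinuous function on $\Omega\times\Omega$, by Proposition~\ref{pr:semicontinuity}.

\begin{corollary}
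\label{co:gdelta}
The set of $(\nu,\mu)$ such that $(P_\nu,P_\mu)$ is nuclear is a $G_\delta$ in $\Omega\times\Omega$. For each separable $C^*$-algebra $B$, the set of $\nu$ such that $(P_\nu,B)$ is nuclear is a $G_\delta$ in $\Omega$.
\end{corollary}

\begin{proof}
The first set is the intersection of the open sets $\{\delta_t<1/m\}$, where $m\ge1$ and $t$ has coefficients in $\mathbb Q(\sqrt{-1})$. The second is a section of the first, because $B\cong P_\mu$ for some $\mu$.
\end{proof}

\section{Nuclearity classes}
\label{se:classes}

We now show that the nuclearity classes of all $C^*$-algebras, of whatever size, are parametrized by a set.

\subsection*{Types}
A \emph{type} is a triple $(k,\varphi,\psi)$, where $k\ge1$ is an integer, $\varphi\colon\Omega\to\mathbb R$ is upper semicontinuous, and $\psi\colon\Omega\to\mathbb R$ is lower semicontinuous. A semicontinuous function is determined by a sequence of open sets, and $\Omega$ has at most $\fc$ open sets. Therefore the set $\Theta$ of types has cardinality $\fc$.

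Let $a=(a_1,\dots,a_k)$ be a tuple in a $C^*$-algebra $A$, and put
\[
\varphi_a(\nu)=\Big\|\sum_{i=1}^ka_i\otimes x_i\Big\|_{A\tmax P_\nu}
\qquad\text{and}\qquad
\psi_a(\nu)=\Big\|\sum_{i=1}^ka_i\otimes x_i\Big\|_{A\tmin P_\nu}.
\]
Then $(k,\varphi_a,\psi_a)$ is a type, by Proposition~\ref{pr:semicontinuity} applied with one sequence of seminorms constant. Let $\Tp(A)\subseteq\Theta$ be the set of types of tuples in $A$.

We say that a $C^*$-algebra $B$ \emph{accepts} a type $(k,\varphi,\psi)$ if every $k$-tuple of contractions in $B$ is the initial segment of a sequence $y$ of contractions in $B$ with $\varphi(\nu_y)=\psi(\nu_y)$.

\begin{proposition}
\label{pr:types}
A pair $(A,B)$ is nuclear if and only if $B$ accepts every type in $\Tp(A)$.
\end{proposition}

\begin{proof}
Each element of $A\odot B$ has the form $t=\sum_{i=1}^ka_i\otimes b_i$ with contractions $b_i$. Let $y$ be a sequence of contractions in $B$ that starts with $b_1,\dots,b_k$, and let $B_y$ be the subalgebra it generates. Then
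\[
\psi_a(\nu_y)=\|t\|_{A\tmin B}\le\|t\|_{A\tmax B}\le\|t\|_{A\tmax B_y}=\varphi_a(\nu_y)\,.
\]
Every separable subalgebra containing the $b_i$ has the form $B_y$. By Lemma~\ref{le:separable}, the second inequality is thus an equality for some $y$. So the two norms of $t$ agree precisely when $\varphi_a(\nu_y)=\psi_a(\nu_y)$ for some $y$.
\end{proof}

\subsection*{The lattice}
Order the nuclearity classes by declaring $\nuc(A)\le\nuc(A')$ if $\nuc(A)\supseteq\nuc(A')$. The smallest class is that of the nuclear algebras. By Theorem~\ref{th:kirchberg}, an algebra $A$ has the WEP if and only if $\nuc(A)\le\nuc(\sB)$, and it has the LLP if and only if $\nuc(A)\le\nuc(\sC)$.

\begin{theorem}
\label{th:set}
The nuclearity classes form a complete lattice $\Nuc$, which embeds as a partially ordered set into the power set of $\Theta$. In particular, its cardinality is at most $2^{\fc}$.
\end{theorem}

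\begin{proof}
Let $\Theta(A)$ be the set of types accepted by every member of $\nuc(A)$. It depends only on $\nuc(A)$, and $\nuc(A)\le\nuc(A')$ implies $\Theta(A)\subseteq\Theta(A')$.

Proposition~\ref{pr:types} shows first that $\Tp(A)\subseteq\Theta(A)$, and then that $\nuc(A)$ consists exactly of the algebras accepting all types in $\Theta(A)$. Hence $\Theta(A)\subseteq\Theta(A')$ implies $\nuc(A)\le\nuc(A')$. This gives the embedding.

By Lemma~\ref{le:permanence}, the class $\nuc(\bigoplus_iA_i)$ is the supremum of the classes $\nuc(A_i)$. So $\Nuc$ is a complete lattice.
\end{proof}

\section{Generic algebras}
\label{se:generic}

The aim of this section is a closed subset $X$ of $\Omega$ in which generic pairs are nuclear. It is defined by means of algebras that map to a fixed von Neumann algebra. In the next section, this feature will produce non-nuclear pairs.

\subsection*{The free group}
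Let $\Gamma$ be the free group on $g_1,\dots,g_9$. As $\Gamma$ is residually finite, it has a decreasing sequence of normal subgroups $\Gamma_m$ of finite index with trivial intersection. Fix a free ultrafilter $\omega$, and set
\[
D=\prod_mB(\ell_2(\Gamma/\Gamma_m))\,,\qquad
\tau=\lim_\omega\operatorname{tr}_m\,,\qquad
M=D/\{d\in D\mid\tau(d^*d)=0\}\,,
\]
where $\operatorname{tr}_m$ is the normalized trace of the $m$th factor. Then $D$ is an injective von Neumann algebra, and the tracial ultraproduct $M$ is a von Neumann algebra with faithful trace $\tau$. Let $u_i\in M$ be the image of the sequence of permutation matrices by which $g_i$ acts.

\begin{lemma}
\label{le:free}
The following statements hold.
\begin{enumerate}
\item Every unital homomorphism $\sC\to M$ lifts to a unital homomorphism $\sC\to D$.
\item For contractions $a_1,\dots,a_9$ in any $C^*$-algebra, $\|\sum_{i=1}^9a_i\otimes u_i\|_{\min}\le6$.
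\item The element $\sum_{i=1}^9u_i\otimes u_i$ has norm $9$ in $M\tmax M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A unitary in $M$ is the exponential of a skew-adjoint element, so it lifts to a unitary in $D$. Lift the images of the free generators.

(2) The trace $\tau$ is faithful and vanishes on non-trivial reduced words in the $u_i$. Hence the $u_i$ generate a copy of the reduced $C^*$-algebra of $\Gamma$, with $u_i$ corresponding to the left translation $\lambda(g_i)$. Now use the inequality
\[
\Big\|\sum_ia_i\otimes\lambda(g_i)\Big\|_{\min}\le
2\max\Big\{\Big\|\sum_ia_i^*a_i\Big\|^{1/2},\Big\|\sum_ia_ia_i^*\Big\|^{1/2}\Big\}
\]
of Haagerup and Pisier \cite[Proposition~1.1]{Haagerup/Pisier}.

(3) Transposition of matrices preserves the trace, and so induces a $*$-antiautomorphism $b\mapsto b^T$ of $M$. It satisfies $u_i^T=u_i^*$. The rules $\xi\mapsto a\xi$ and $\xi\mapsto\xi b^T$ define commuting representations of $M$ on $L^2(M,\tau)$. In the resulting representation of $M\tmax M$, each $u_i\otimes u_i$ fixes the vector $1$.
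\end{proof}

\subsection*{Models}
A \emph{model} is a triple $(E,\theta,y)$, where $E$ is a unital $C^*$-algebra, $\theta\colon E\to M$ is a unital homomorphism, and $y$ is a sequence of contractions in $\cone(E)$ such that
\[
\theta(y_i(r))=ru_i\qquad\text{for }1\le i\le9\text{ and }0<r\le1\,.
\]
Let $X\subseteq\Omega$ be the closure of the set of seminorms $\nu_y$ that come from models. It is compact and metrizable.

We call a point of $X$ \emph{elementary} if it comes from a model in which $E=M\oplus M_d(\mathbb C)$ for some $d$, and $\theta$ is the projection onto $M$.

\begin{example}
\label{ex:base}
Take $E=M\oplus\mathbb C$. Set $y_i(r)=(ru_i,0)$ for $i\le9$ and $y_i=0$ for $i>9$. This defines an elementary point $\nu_0$. In particular, $X$ is not empty.
\end{example}

To move from one model to another we use the approximate lifting property of cones; compare \cite{Loring/Shulman,Pisier:2020}. We include a proof of the version needed here.

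\begin{lemma}
\label{le:cone}
Let $\pi\colon F\to E$ be a surjective homomorphism of separable unital $C^*$-algebras, and $y$ a sequence of contractions in $\cone(E)$. Then there are sequences $y^{(k)}$ of contractions in $\cone(F)$ such that $\pi\circ y^{(k)}_i=y_i$ for all $i,k$, and $\nu_{y^{(k)}}\to\nu_y$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $\pi$. By \cite{Arveson}, it has an approximate unit $(e_k)$ of positive contractions with $\|e_kc-ce_k\|\to0$ for every $c\in F$. For a $C^*$-algebra $G$, write $G_\infty=\ell_\infty(G)/c_0(G)$.

Define $h_k\in\cone(F)$ by $h_k(r)=r(1-e_k)$, and let $h$ be the class of $(h_k)$ in $C([0,1],F)_\infty$. This is a positive contraction which commutes with the constant copy of $F$ and annihilates $J$. Therefore $f\otimes c\mapsto f(h)c$ defines a homomorphism on $\cone(F)$ that vanishes on $\cone(J)$. Its values lie in $\cone(F)_\infty$, so we obtain a homomorphism
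\[
\Phi\colon\cone(E)\longrightarrow\cone(F)_\infty\,.
\]
Since $\pi(e_k)=0$, the composite of $\Phi$ with the map to $\cone(E)_\infty$ induced by $\pi$ is the diagonal embedding.

Let $a\in\cone(E)$ be a contraction, and represent $\Phi(a)$ by a sequence $(a_k)$. Then $\pi\circ a_k\to a$. After adding a null sequence we may assume that $\pi\circ a_k=a$ for all $k$. Now replace $a_k$ by $a_kg(a_k^*a_k)$, where $g(s)=1$ for $s\le1$ and $g(s)=s^{-1/2}$ for $s\ge1$. This makes $a_k$ a contraction without changing $\pi\circ a_k$. The sequence still represents $\Phi(a)$, because $\|\Phi(a)\|\le1$.

Choose such a representative $(y_i^{(k)})_k$ of each $\Phi(y_i)$. For $p\in P$, applying $\pi$ gives $\|p(y)\|\le\|p(y^{(k)})\|$. On the other hand,
\[
\limsup_k\|p(y^{(k)})\|=\|\Phi(p(y))\|\le\|p(y)\|\,.\qedhere
\]
\end{proof}

\begin{proposition}
\label{pr:dense}
Fix $t\in P\odot P$. Each of the following sets is dense in $X$:
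\begin{enumerate}
\item the set of elementary points;
\item the set of $\nu\in X$ such that $P_\nu\cong\cone(\sC)$;
\item the set of $\nu\in X$ such that $P_\nu$ has the WEP and $\delta_t(\nu,\nu)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be an open subset of $\Omega$ that meets $X$. It contains $\nu_y$ for some model $(E,\theta,y)$. Replacing $E$ by the unital subalgebra generated by the values of the $y_i$, we may assume that $E$ is separable. It is then a quotient of $\sC$. By Lemma~\ref{le:cone}, we may therefore assume that $E=\sC$.

(1) The algebra $\sC$ is residually finite dimensional \cite{Choi}. So there are unital representations $\sigma_k\colon\sC\to M_{d_k}(\mathbb C)$ with $\|\sigma_k(c)\|\to\|c\|$ for all $c$. Composing the $y_i$ with $(\theta,\sigma_k)$ gives elementary points that converge to $\nu_y$.

For the other two parts, note that a basic neighbourhood of $\nu_y$ involves only finitely many polynomials. Hence there is an $n\ge9$ such that $U$ contains every point of $\Omega$ that agrees with $\nu_y$ on the polynomials in $x_1,\dots,x_n$. We choose $n$ so large that $t$ involves only these variables.

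(2) Keep $y_1,\dots,y_n$, and replace the remaining terms of $y$ by contractions that generate $\cone(\sC)$. The result is a model whose seminorm lies in $U$.

(3) Lift $\theta$ to $\tilde\theta\colon\sC\to D$ by Lemma~\ref{le:free}, and let $\sigma\colon\sC\to\sB$ be a faithful unital representation. We use $(\tilde\theta,\sigma)$ to view $\sC$ as a unital subalgebra of $D\oplus\sB$. The composite $D\oplus\sB\to D\to M$ extends $\theta$, and we denote it by $\theta$ as well. The algebra $D\oplus\sB$ is injective. By Theorem~\ref{th:kirchberg} and Lemma~\ref{le:separable}, there is a separable algebra $W$ with the WEP such that $\sC\subseteq W\subseteq D\oplus\sB$.

Extend $y_1,\dots,y_n$ to a sequence $z$ of contractions generating $\cone(W)$. Then $(W,\theta,z)$ is a model, $\nu_z$ lies in $U$, and $P_{\nu_z}=\cone(W)$ has the WEP. The image $t'$ of $t$ in $\cone(W)\odot\cone(W)$ belongs to $\cone(\sC)\odot\cone(W)$. As $(\cone(\sC),\cone(W))$ is a nuclear pair, we get
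\[
\|t'\|_{\cone(W)\tmax\cone(W)}\le\|t'\|_{\cone(\sC)\tmax\cone(W)}=\|t'\|_{\min}\,.
\]
This says that $\delta_t(\nu_z,\nu_z)=0$.
\end{proof}

\subsection*{Generic properties}
Baire's theorem turns these density statements into properties of generic points.

\begin{theorem}
\label{th:generic}
The following statements hold.
\begin{enumerate}
\item The set $G_1$ of $\nu\in X$ such that $P_\nu$ has the WEP and $(P_\nu,P_\nu)$ is nuclear is comeagre in $X$.
\item The set $G_2$ of $(\nu,\mu)\in X\times X$ such that $(P_\nu,P_\mu)$ is nuclear is comeagre in $X\times X$.
\item For each separable $B$ with the WEP, the set $G(B)$ of $\nu\in X$ such that $(P_\nu,B)$ is nuclear is comeagre in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The set of $\nu\in X$ such that $P_\nu$ has the WEP is a $G_\delta$, by Corollary~\ref{co:gdelta} with $B=\sC$. It is dense by Proposition~\ref{pr:dense}(3). For the same reason, each open set $\{\nu\in X\mid\delta_t(\nu,\nu)<1/m\}$ is dense. The set $G_1$ is the intersection of countably many of these sets.

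(2) and (3) The sets $G_2$ and $G(B)$ are $G_\delta$ by Corollary~\ref{co:gdelta}. They are dense by parts (2) and (3) of Proposition~\ref{pr:dense}, since $\cone(\sC)$ forms a nuclear pair with every algebra that has the WEP.
\end{proof}

\section{Non-nuclear pairs}
\label{se:pairs}

The non-nuclear pairs form a meagre subset of $X\times X$. In this section we show that they nevertheless include pairs in which each member, taken by itself, is generic.

\subsection*{A closed set of pairs}
Consider the tensor
\[
t_0=\sum_{i=1}^9x_i\otimes x_i\in P\odot P\,.
\]
Let $Y_0$ be the set of pairs $(\nu,\mu)$ of elementary points with $\|t_0\|_{\min}^{\nu,\mu}<7$, and let $Y$ be its closure in $X\times X$. Both sets are invariant under exchanging the coordinates. They are not empty, since Lemma~\ref{le:free}(2) shows that $(\nu_0,\nu_0)\in Y_0$ for the point $\nu_0$ of Example~\ref{ex:base}.

\begin{lemma}
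\label{le:gap}
Every $(\nu,\mu)\in Y$ satisfies
\[
\|t_0\|_{\min}^{\nu,\mu}\le7\qquad\text{and}\qquad\|t_0\|_{\max}^{\nu,\mu}\ge9\,.
\]
In particular, $(P_\nu,P_\mu)$ is not nuclear.
\end{lemma}

\begin{proof}
Both conditions are closed, by Proposition~\ref{pr:semicontinuity}. So it suffices to check them on $Y_0$, where the first holds by definition. A model $(E,\theta,y)$ gives a homomorphism $P_{\nu_y}\to M$, namely $a\mapsto\theta(a(1))$, which sends $x_i$ to $u_i$ for $i\le9$. The second condition therefore follows from Lemma~\ref{le:free}(3).
\end{proof}

A continuous map $f\colon Z\to Z'$ is \emph{skeletal} if, for every non-empty open $O\subseteq Z$, the closure of $f(O)$ has non-empty interior. In that case $f(O)$ meets every dense open subset of $Z'$. Hence preimages of dense open sets are dense and open, and preimages of comeagre sets are comeagre. A product of two skeletal maps is skeletal, as one sees by testing on products of open sets.

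The next proposition is the main step of the construction.

\begin{proposition}
\label{pr:skeletal}
The two projections $\pr_1,\pr_2\colon Y\to X$ are skeletal.
\end{proposition}

\begin{proof}
Let $\mu$ be an elementary point. We claim that the set
\[
U_\mu=\{\nu\in X\mid\|t_0\|_{\min}^{\nu,\mu}<7\}
\]
is open. Write $\mu=\nu_z$ for a model $(M\oplus M_d(\mathbb C),\theta,z)$ in which $\theta$ is the projection. For $i\le9$ we have $z_i(r)=(ru_i,z_i'(r))$ with $z_i'\in N$, where $N=\cone(M_d(\mathbb C))$. Thus
\[
\|t_0\|_{\min}^{\nu,\mu}=\max\Big\{\Big\|\sum_{i=1}^9x_i\otimes u_i\Big\|_{P_\nu\tmin M}\,,\ \Big\|\sum_{i=1}^9x_i\otimes z'_i\Big\|_{P_\nu\tmin N}\Big\}\,.
\]
The first term is at most $6$ for every $\nu$, by Lemma~\ref{le:free}(2). Since $N$ is nuclear, the second term is also a maximal norm. It is therefore upper semicontinuous in $\nu$, by Proposition~\ref{pr:semicontinuity}. This proves the claim.

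Now let $O\subseteq Y$ be open and non-empty, and pick $(\nu,\mu)\in O\cap Y_0$. Then $\nu\in U_\mu$. Choose an open neighbourhood $U\subseteq U_\mu$ of $\nu$ in $X$ such that $(U\times\{\mu\})\cap Y\subseteq O$. For every elementary $\nu'\in U$, the pair $(\nu',\mu)$ lies in $Y_0$, and hence in $O$. These points $\nu'$ are dense in $U$, by Proposition~\ref{pr:dense}(1). So the closure of $\pr_1(O)$ contains $U$. The statement for $\pr_2$ follows by symmetry.
\end{proof}

A first consequence concerns Kirchberg's test for the LLP. Recall that the WEP is tested by the separable algebra $\sC$.

\begin{corollary}
\label{co:test}
There is no separable $C^*$-algebra $B$ with $\nuc(B)=\nuc(\sB)$.
\end{corollary}

\begin{proof}
Such a $B$ would have the WEP, as $\sC\in\nuc(\sB)$. By Theorem~\ref{th:generic} and Proposition~\ref{pr:skeletal}, the set $\pr_1^{-1}(G(B))\cap\pr_2^{-1}(G_1)$ is comeagre in $Y$, so it contains a point $(\nu,\mu)$. Then $P_\nu$ lies in $\nuc(B)=\nuc(\sB)$ and thus has the LLP, while $P_\mu$ has the WEP. Hence $(P_\nu,P_\mu)$ is nuclear, contrary to Lemma~\ref{le:gap}.
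\end{proof}

\subsection*{Independent pairs}
We shall use the theorem of Mycielski and Kuratowski \cite[Theorem~19.1]{Kechris} in the following form. Let $Z$ be a non-empty Polish space without isolated points, and let $R_1\subseteq Z$ and $R_2\subseteq Z\times Z$ be comeagre. Then $R_1$ contains a Cantor set $K$ such that $(s,s')\in R_2$ for all distinct $s,s'\in K$.

\begin{theorem}
\label{th:matching}
There are separable $C^*$-algebras $A_s$ and $B_s$ with the WEP, indexed by a Cantor set $K$, such that for all $s,s'\in K$:
\begin{enumerate}
\item the pairs $(A_s,A_{s'})$ and $(B_s,B_{s'})$ are nuclear;
\item the pair $(A_s,B_{s'})$ is nuclear if and only if $s\ne s'$.
\end{enumerate}
\end{theorem}

\begin{proof}
With the notation of Theorem~\ref{th:generic}, put
\[
R_1=\pr_1^{-1}(G_1)\cap\pr_2^{-1}(G_1)
\qquad\text{and}\qquad
R_2=\bigcap_{i,j\in\{1,2\}}(\pr_i\times\pr_j)^{-1}(G_2)\,.
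\]
These sets are comeagre in $Y$ and $Y\times Y$, by Proposition~\ref{pr:skeletal}.

Lemma~\ref{le:gap} shows that $R_2$ contains no point of the form $(s,s)$. If $s$ were isolated in $Y$, then $(s,s)$ would belong to every dense subset of $Y\times Y$. Hence $Y$ has no isolated points, and we obtain a Cantor set $K\subseteq R_1$ as above.

For $s=(\nu,\mu)$ in $K$, set $A_s=P_\nu$ and $B_s=P_\mu$. Since $s\in R_1$, these algebras have the WEP, and the pairs $(A_s,A_s)$ and $(B_s,B_s)$ are nuclear. The pair $(A_s,B_s)$ is not nuclear, by Lemma~\ref{le:gap}. When $s\ne s'$, all the pairs in question are nuclear because $(s,s')\in R_2$.
\end{proof}

\section{Realization}
\label{se:realization}

It remains to take direct sums of the algebras in Theorem~\ref{th:matching} and to compare the result with the bound from Section~\ref{se:classes}. We keep the notation $K$, $A_s$, $B_s$ of that theorem.

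\subsection*{The number of classes}
For a subset $S\subseteq K$, write $A_S=\bigoplus_{s\in S}A_s$.

\begin{theorem}
\label{th:count}
The map $S\mapsto\nuc(A_S)$ is an order embedding of the power set of $K$ into $\Nuc$. It preserves suprema, and its values lie below $\nuc(\sB)$. The lattice $\Nuc$ has cardinality $2^{\fc}$, and exactly $\fc$ of its elements are classes of separable $C^*$-algebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:permanence}(1), the map preserves suprema and each $A_S$ has the WEP. The same lemma and Theorem~\ref{th:matching} give
\[
S=\{s\in K\mid B_s\notin\nuc(A_S)\}\,.
\]
Hence $\nuc(A_S)\le\nuc(A_{S'})$ holds only if $S\subseteq S'$. So $\Nuc$ has at least $2^{\fc}$ elements, and Theorem~\ref{th:set} gives equality.

The classes $\nuc(A_s)$ are $\fc$ distinct classes of separable algebras. There are no more than $\fc$, since every separable algebra is isomorphic to $P_\nu$ for some $\nu\in\Omega$.
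\end{proof}

\begin{remark}
By Theorems~\ref{th:set} and \ref{th:count}, a partially ordered set embeds into $\Nuc$ if and only if it embeds into the power set of a set of cardinality $\fc$. All the classes constructed here lie below $\nuc(\sB)$. Our argument does not determine the number of classes below $\nuc(\sC)$.
\end{remark}

\subsection*{Relations}
Let $V$ be a set and $R\subseteq V\times V$ a symmetric relation; no condition is imposed on the diagonal. A family $(E_v)_{v\in V}$ of $C^*$-algebras \emph{realizes} $R$ if
\[
R=\{(v,w)\in V\times V\mid(E_v,E_w)\text{ is nuclear}\}\,.
\]
A \emph{rectangle} is a product of two subsets of $V$.

\begin{theorem}
\label{th:realization}
For a symmetric relation $R$ on a set $V$, the following are equivalent:
\begin{enumerate}
\item $R$ is realized by a family of $C^*$-algebras with the WEP.
\item $R$ is realized by a family of $C^*$-algebras.
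\item The complement of $R$ is a union of at most $\fc$ rectangles.
\end{enumerate}
These conditions hold whenever $V$ has cardinality at most $\fc$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): There is nothing to prove.

(2) $\Rightarrow$ (3): Let $(E_v)$ realize $R$. By Proposition~\ref{pr:types}, the complement of $R$ is the union, over all types $\vartheta\in\Theta$, of the rectangles
\[
\{v\in V\mid\vartheta\in\Tp(E_v)\}\times\{w\in V\mid E_w\text{ does not accept }\vartheta\}\,.
\]

(3) $\Rightarrow$ (1): Write the complement of $R$ as $\bigcup_{s\in K}U_s\times V_s$, where empty sets are allowed. Define
\[
E_v=\bigoplus_{\{s\mid v\in U_s\}}A_s\ \oplus\bigoplus_{\{s\mid v\in V_s\}}B_s\,.
\]
These algebras have the WEP. By Lemma~\ref{le:permanence}(1) and Theorem~\ref{th:matching}, the pair $(E_v,E_w)$ fails to be nuclear exactly when $(v,w)$ or $(w,v)$ lies in some $U_s\times V_s$. As $R$ is symmetric, this means that $(v,w)\notin R$.

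For the last assertion, cover the complement of $R$ by its points.
\end{proof}

\begin{example}
The relation $v\ne w$ on a set $V$ can be realized if and only if $V$ has at most $\fc$ elements. Indeed, a rectangle inside the diagonal has at most one point.
\end{example}

\subsection*{Simple algebras}
Our examples need not be simple. This can be remedied without changing their classes, by a construction of Kumjian.

\begin{proposition}
\label{pr:simple}
For every separable $C^*$-algebra $A$ there is a separable, unital, simple, purely infinite $C^*$-algebra $\cT$ with $\nuc(\cT)=\nuc(A)$.
\end{proposition}

\begin{proof}
Adjoining a unit does not change the class, by Lemma~\ref{le:permanence}(3). So we may assume that $A$ is unital and non-zero. Represent $A$ faithfully and unitally on a separable Hilbert space $H$ in such a way that no non-zero element acts compactly. Let $\cT$ be the Toeplitz--Pimsner algebra of the Hilbert $A$-module $H\otimes A$, with $A$ acting from the left through $H$. Kumjian proved in \cite{Kumjian} that $\cT$ coincides with the associated Cuntz--Pimsner algebra, and that it is simple and purely infinite. It is separable and unital.

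We use the standard structure of $\cT$; see \cite[\S4.6]{Brown/Ozawa}. There is a conditional expectation $\cT\to A$. The fixed point algebra $F$ of the gauge action of the circle is the closure of a chain $A=F_0\subseteq F_1\subseteq\cdots$. Here $F_k$ has an ideal isomorphic to $\mathcal K(H^{\otimes k})\tmin A$, with quotient $F_{k-1}$, where $\mathcal K$ denotes the compact operators.

The conditional expectation gives $\nuc(\cT)\subseteq\nuc(A)$, by Lemma~\ref{le:permanence}. Conversely, let $(A,B)$ be nuclear. The same lemma shows that each $(F_k,B)$ is nuclear, and hence so is $(F,B)$. The kernel $I$ of $\cT\tmax B\to\cT\tmin B$ is invariant under the gauge action. If $I\ne0$, then averaging a non-zero positive element gives a non-zero fixed element of $I$. But the fixed point algebra of $\cT\tmax B$ is the closure of $F\odot B$, on which the quotient map is isometric. Thus $I=0$.
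\end{proof}

\begin{corollary}
Every symmetric relation on a countable set is realized by separable, unital, simple, purely infinite $C^*$-algebras with the WEP. The algebras in Theorem~\ref{th:matching} can be chosen of this kind as well.
\end{corollary}

\begin{proof}
When $V$ is countable, countably many rectangles suffice in the proof of Theorem~\ref{th:realization}, so the algebras $E_v$ are separable. The WEP and the nuclearity of a pair depend only on the classes of the algebras involved. Both assertions now follow from Proposition~\ref{pr:simple}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson}
W.~Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Brown/Ozawa}
N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{Choi}
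M.-D.~Choi, \emph{The full $C^*$-algebra of the free group on two generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{Dwyer/Palmieri}
W.~G.~Dwyer and J.~H.~Palmieri, \emph{Ohkawa's theorem: there is a set of Bousfield classes}, Proc. Amer. Math. Soc. \textbf{129} (2001), 881--886.

\bibitem{Goldbring/Sinclair}
I.~Goldbring and T.~Sinclair, \emph{Omitting types in operator systems}, Indiana Univ. Math. J. \textbf{66} (2017), 821--844.

\bibitem{Haagerup/Pisier}
U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

\bibitem{Iyengar/Krause}
S.~B.~Iyengar and H.~Krause, \emph{The Bousfield lattice of a triangulated category and stratification}, Math. Z. \textbf{273} (2013), 1215--1241.

\bibitem{JNVWY}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

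\bibitem{Junge/Pisier}
M.~Junge and G.~Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. \textbf{5} (1995), 329--363.

\bibitem{Kechris}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. \textbf{156}, Springer, 1995.

\bibitem{Kirchberg:1993}
E.~Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem{Kirchberg:1994}
E.~Kirchberg, \emph{Commutants of unitaries in UHF algebras and functorial properties of exactness}, J. Reine Angew. Math. \textbf{452} (1994), 39--77.

\bibitem{Kirchberg/Wassermann}
E.~Kirchberg and S.~Wassermann, \emph{Operations on continuous bundles of $C^*$-algebras}, Math. Ann. \textbf{303} (1995), 677--697.

\bibitem{Kumjian}
A.~Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289.

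\bibitem{Loring/Shulman}
T.~A.~Loring and T.~Shulman, \emph{Noncommutative semialgebraic sets and associated lifting problems}, Trans. Amer. Math. Soc. \textbf{364} (2012), 721--744.

\bibitem{Ohkawa}
T.~Ohkawa, \emph{The injective hull of homotopy types with respect to generalized homology functors}, Hiroshima Math. J. \textbf{19} (1989), 631--639.

\bibitem{Ozawa/Pisier}
N.~Ozawa and G.~Pisier, \emph{A continuum of $C^*$-norms on $\mathbb B(H)\otimes\mathbb B(H)$ and related tensor products}, Glasg. Math. J. \textbf{58} (2016), 433--443.

\bibitem{Pisier:2020}
G.~Pisier, \emph{A non-nuclear $C^*$-algebra with the weak expectation property and the local lifting property}, Invent. Math. \textbf{222} (2020), 513--544.

\bibitem{Pisier:book}
G.~Pisier, \emph{Tensor products of $C^*$-algebras and operator spaces: the Connes--Kirchberg problem}, London Math. Soc. Stud. Texts \textbf{96}, Cambridge Univ. Press, 2020.

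\bibitem{Wassermann}
S.~Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
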